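\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\RMM}{\mathrm{RMM}}
\newcommand{\OIH}{\mathrm{OIH}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Cal}{\mathrm{Cal}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Learning Without Outcomes:\\ Optimal Aggregation of Calibrated Forecasts on Arbitrary Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A decision-maker acts for $T$ days on the reports of $n$ calibrated experts and never sees an outcome or a payoff. Guo, Li and Mu showed that their robust max-min benchmark is attainable when the reports are i.i.d., and that regret can be linear otherwise. We remove the stochastic assumption and determine the minimax regret. If each expert's calibration error on any $L$ consecutive days is at most $w(L)$, with $w$ concave, then the minimax regret against the best expert is, up to universal constants,
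\[
\sqrt{T\log n}\sum_{j\ge 0:\ 2^j\le T/\log n}\frac{w(2^j)}{2^{j/2}}.
\]
For fixed report alphabets the same rate holds against the robust max-min benchmark. Thus no-regret aggregation is possible exactly when $w(L)=o(L)$, and there is a phase transition at $w(L)=\sqrt L$. The upper bound comes from a multi-scale form of exponential weights whose running time is linear in $n$. A version that does not know $w$ loses a factor $O(\sqrt{\log T})$, and this loss is unavoidable.
\end{abstract}

\section{Introduction}

The user of a forecast is often unable to check it. Outcomes may be confidential, may arrive years later, or may be seen only by the forecasters and their auditors. Such a user has a stream of reports and an assurance that each forecaster is calibrated. Can this assurance replace the feedback on which online learning normally depends?

\citet{GLM26} gave this question a precise form. Their \emph{robust-maxmin benchmark} is the largest payoff that a rule based on all the reports can guarantee from calibration alone. It dominates the payoff of the best single expert, up to calibration error. They attain it from forecasts only, provided that the report profiles are i.i.d. They also give deterministic sequences that force linear regret, and their first open problem is to relax the i.i.d.\ assumption. The problem matters because calibration is valued largely for needing no stochastic model \citep{FV98}.

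A small example shows the difficulty. An expert announces a $2/3$ chance of rain on six days. It rains on one of the first three days and on all of the last three, so the expert is perfectly calibrated. A decision-maker who follows this expert for three days and then switches bears the expert's errors and misses their correction. Without outcomes, she does not even find out. Yet she must switch from time to time if she is to learn which experts are informative.

The damage depends on how large the uncorrected errors can be and how long they can last. We record both in a \emph{calibration modulus} $w$: on any $L$ consecutive days, each expert's cumulative calibration error is at most $w(L)$. Reports and states are otherwise arbitrary. The choice $w(L)=L$ imposes nothing, and $w(L)=\min\{L,C\}$ says, up to a factor of two, that the running calibration error never exceeds $C$.

Our main result is that the modulus determines the minimax regret. Against the best expert, the upper bound (Theorem~\ref{thm:oih}) and lower bound (Theorem~\ref{thm:lower}) agree up to universal constants, simultaneously in $T$, $n$ and $w$. Against the robust-maxmin benchmark the same rate holds, with a constant that depends on the report alphabets (Theorem~\ref{thm:rmm}). Table~\ref{tab:rates} lists the main cases.

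\begin{table}[h]
\centering
\begin{tabular}{ll}
\hline
Calibration error on $L$ consecutive days & Minimax regret against the best expert\\
\hline
$L^\alpha$ with $\alpha<1/2$ & $\sqrt{T\log n}$\\
$\sqrt L$ & $\sqrt{T\log n}\,\log(T/\log n)$\\
$L^\alpha$ with $1/2<\alpha<1$ & $T^\alpha(\log n)^{1-\alpha}$\\
$\min\{L,C\}$ & $\min\{T,\sqrt{TC\log n}\}$\\
$L$ (calibrated only at the horizon) & $T$\\
\hline
\end{tabular}
\caption{Orders of magnitude, with constants that may depend on $\alpha$. Every lower bound holds for experts who are also exactly calibrated over the whole horizon.}
\label{tab:rates}
\end{table}

The last row corresponds to the impossibility result of \citet{GLM26}, whose experts are miscalibrated by $T/6$ after the first third of the horizon. Every sublinear modulus avoids it. For instance, a running error of the classical order $T^{2/3}$ gives regret of order $T^{5/6}$. Bayesian experts who see past outcomes have a modulus close to $\sqrt L$, whatever the dependence across days and across experts. For them the robust benchmark is attainable with regret $\widetilde O(\sqrt T)$ (Corollary~\ref{cor:bayes}).

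The decision-maker cannot estimate $w$, since she never observes an error. Even so, one algorithm is within a factor $O(\sqrt{\log T})$ of the optimal rate for every modulus. Theorem~\ref{thm:adapt} shows that this factor cannot be improved.

The upper bounds reduce to a learning problem in which part of each gain is hidden and only its sums over intervals are controlled. Ordinary exponential weights, analyzed by summation by parts, gives regret $O(\sqrt{Tw(T)\log n})$ there. For $w(L)=\sqrt L$ this is of order $T^{3/4}$. Our algorithm, \emph{Tree Hedge}, splits the past into dyadic blocks and responds more strongly to the short, recent ones. Each change of weights then earns a surplus that is quadratic in its size, while the hidden cost of the change is linear. The lower bound superposes delayed-feedback instances, one for each time scale, and correlates them so that their regrets add.

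\subsection{Related Work}

\paragraph{Robust Aggregation}
The model and both benchmarks are those of \citet{GLM26}. We also take from them the use of a penalty together with Hoffman's lemma, and our lower-bound gadget develops their idea of one beginning with two possible continuations. \citet{ABS18} and \citet{CPT26} study one-shot aggregation under an unknown information structure. \citet{TZ26} construct a calibrated expert from given ones, offline. Max-min prediction from unlabeled data and moment constraints appears in \citet{BF15}. \citet{KHPR25} characterize max-min decisions under partial calibration as best responses to a tilted belief. The daily step of Algorithm~\ref{alg:isa} has that form, and our contribution is to learn the tilt online without outcomes.

\paragraph{Calibration and Learning from Forecasters}
Calibration of individual sequences goes back to \citet{Dawid82} and \citet{FV98}. Calibeating \citep{FH23,CHJL26} improves on given forecasters, and \citet{NR23} learn to pool calibrated experts. These methods observe the outcomes.

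\paragraph{Online Learning with Imperfect Feedback}
Tree Hedge builds on Hedge \citep{FS97}. The rate $\sqrt{TC\log n}$ is familiar from learning with delay $C$ \citep{WO02} or switching cost $C$ \citep{KV05,GVW10}, and standard techniques suffice for that row of Table~\ref{tab:rates}. Corruption models such as that of \citet{LMP18} charge for the total absolute perturbation, which here can be linear in $T$. Different multi-scale constructions give algorithms \citep{DM19} and lower bounds \citep{DDKP14} for switching costs. Our blocks are those of the binary indexed tree \citep{Fenwick94}. The dyadic sum and the threshold $1/2$ in our rate were suggested by the stochastic sewing lemma of \citet{Le20}, although the proofs do not use it.

\paragraph{Notation}
We write $[n]=\{1,\dots,n\}$, and $\log$ is to base two. An interval is a set of consecutive integers, and $(a,b]=\{a+1,\dots,b\}$. Relative entropy $\KL$ uses natural logarithms.

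\section{Model}

The state on day $t\in[T]$ is $\omega_t\in\{0,1\}$. There is a finite action set $\mathcal A$ and a payoff $u:\mathcal A\times\{0,1\}\to[-U,U]$, which we extend bilinearly to mixed actions and to probabilities $p\in[0,1]$. The function $V(p)=\max_a u(a,p)$ is convex and $2U$-Lipschitz.

\paragraph{Forecasts and Decisions}
Expert $i\in[n]$ reports $e^i_t$ from a known alphabet $E^i\subset[0,1]$ of size at most $k$. The profile is $e_t\in E=\prod_iE^i$. The sequence $(e_t,\omega_t)_{t\le T}$ is arbitrary. An algorithm knows $T$, chooses a mixed action $x_t$ as a function of $e_1,\dots,e_t$ only, and earns
\[
\Alg=\sum_{t\le T}u(x_t,\omega_t).
\]
This covers all randomized algorithms, because expected payoff depends only on the marginal law of each action.

\paragraph{Calibration over Time}
For $p\in[0,1]^T$ and an interval $I\subseteq[T]$, define
\[
\Cal_I(p)=\max_{i\in[n]}\sum_{v\in E^i}\Bigl|\sum_{t\in I:\,e^i_t=v}(p_t-v)\Bigr|.
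\]
Thus $\Cal_I(\omega)$ is the largest cumulative $\ell_1$ calibration error of an expert on $I$. It is at most $|I|$ and is subadditive when $I$ is split into subintervals.

\begin{definition}[Calibration Modulus]
A \emph{modulus} is a concave nondecreasing function $w:[0,\infty)\to[0,\infty)$ with $w(0)=0$ and $w(1)=1$. A sequence is \emph{$w$-calibrated} if $\Cal_I(\omega)\le w(|I|)$ for every interval $I\subseteq[T]$. It is \emph{exact at the horizon} if $\Cal_{[T]}(\omega)=0$.
\end{definition}

For real $m\in[1,T/2]$, put
\begin{equation}\label{eq:rate}
J=\lfloor\log(T/m)\rfloor,\qquad S=\sum_{j=0}^J\frac{w(2^j)}{2^{j/2}},\qquad R_w(T,m)=S\sqrt{Tm}.
\end{equation}
Note that $J\ge1$, $S\ge1$ and $T/2^J<2m$. For fixed $w$ and $m$, we have $R_w(T,m)=o(T)$ if and only if $w(L)=o(L)$.

\paragraph{Benchmarks}
The optimal-in-hindsight benchmark is
\[
\OIH=\max_{i\in[n]}\ \max_{f:E^i\to\mathcal A}\ \sum_t u(f(e^i_t),\omega_t).
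\]
For $\varepsilon\ge0$, let $\mathcal C_\varepsilon$ consist of the maps $\rho:E\to[0,1]$ such that
\begin{equation}\label{eq:feasible}
\Bigl|\sum_{t:\,e^i_t=v}(\rho(e_t)-v)\Bigr|\le\varepsilon\,|\{t:e^i_t=v\}|\qquad\text{for all }i\in[n],\ v\in E^i.
\end{equation}
The robust-maxmin benchmark of the realized reports, in the posterior-map form of \citet[Section 3.1]{GLM26}, is
\[
\RMM=\max_{x:E\to\Delta(\mathcal A)}\ \min_{\rho\in\mathcal C_\varepsilon}\ \sum_tu(x(e_t),\rho(e_t)).
\]
Our upper bounds hold for every $\varepsilon$ with $\mathcal C_\varepsilon\ne\emptyset$. Our lower bounds take $\varepsilon=0$ and use sequences that are exact at the horizon. For such sequences $\RMM\ge\OIH$, since a rule that uses one expert earns the same against every $\rho\in\mathcal C_0$ as against $\omega$.

We will compete with the penalized value
\[
\RMM_\gamma=\min_{p\in[0,1]^T}\Bigl\{\sum_tV(p_t)+\gamma\,\Cal_{[T]}(p)\Bigr\}.
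\]

\begin{lemma}\label{lem:penalty}
(a) There is $\gamma_0$, depending only on $U$ and $E^1,\dots,E^n$, such that $\RMM_{\gamma_0}\ge\RMM$ whenever $\mathcal C_\varepsilon\neq\emptyset$.

(b) If $\eta>0$ and $\Cal_{[T]}(\omega)\le\eta T$, then
\[
\RMM_{2U/\eta}\ \ge\ \max_{x\in\Delta(\mathcal A)^T}\ \min_{p:\ \Cal_{[T]}(p)\le\eta T}\ \sum_tu(x_t,p_t).
\]
\end{lemma}

Proofs of all lemmas are in Appendix~\ref{app:proofs}.

\section{Online Learning with Hidden Gains}\label{sec:hidden}

\subsection{Protocol and Shortfall}

Let $H$ be a finite set with $\ln|H|\le m$, where $1\le m\le T/2$. On day $t$ a learner picks $\pi_t\in\Delta(H)$, observes $y_t\in[-1,1]^H$, and gains $\ip{\pi_t}{y_t+z_t}$. The vectors $z_t$ are never observed. They satisfy
\begin{equation}\label{eq:hidden}
\Bigl\|\sum_{t\in I}z_t\Bigr\|_\infty\le w(|I|)\qquad\text{for every interval }I\subseteq[T].
\end{equation}
The learner's \emph{shortfall} is
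\[
\max_{h\in H}\sum_ty_t(h)-\sum_t\ip{\pi_t}{y_t+z_t}.
\]
All bounds in this section hold path by path, so $y_t$ and $z_t$ may depend on $\pi_t$.

\subsection{Tree Hedge}

Take $J$ from \eqref{eq:rate}. For an integer $s\ge1$, let $j(s)$ be the largest $j\le J$ such that $2^j$ divides $s$, and let $s^-=s-2^{j(s)}$. Write $Y_D=\sum_{t\in D}y_t$.

After day $s$, Algorithm~\ref{alg:tree} returns to the weights it held after day $s^-$ and makes one exponential update with the whole block $(s^-,s]$. Longer blocks have higher temperatures. The \emph{gaps} $\Delta_j$ are the differences between the temperatures of successive scales.

\begin{algorithm}[h]
\caption{Tree Hedge}\label{alg:tree}
\begin{algorithmic}[1]
\STATE \textbf{Parameters:} top temperature $\beta$, gaps $\Delta_0,\dots,\Delta_{J-1}\ge0$
\STATE \textbf{Initialization:} $\pi^{(0)}$ is uniform on $H$
\FOR{$s=1,2,\dots$}
\STATE Play $\pi_s=\pi^{(s-1)}$ and observe $y_s$
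\STATE Set $\beta_s=\beta-\sum_{j(s)<i<J}\Delta_i$
\STATE Set $\pi^{(s)}(h)\propto\pi^{(s^-)}(h)\exp\bigl(Y_{(s^-,s]}(h)/\beta_s\bigr)$
\STATE Set $K_s=\KL(\pi^{(s)}\|\pi^{(s^-)})$ and $\delta_s=\min\{2,\sqrt{2K_s}\}$
\STATE \emph{Adaptive version only:} if $j(s)<J$, multiply $\Delta_{j(s)}$ by $1+\delta_s^2/(16m)$
\ENDFOR
\end{algorithmic}
\end{algorithm}

The \emph{tuned version} knows $w$. It uses the constant parameters
\[
\Delta_j=\sqrt{T/m}\;w(2^j)\,2^{-j/2},\qquad \beta=\sqrt{T/m}+\sum_{j<J}\Delta_j.
\]
The \emph{adaptive version} does not know $w$. It starts with $\Delta_j=J^{-1}\sqrt{T/m}$ and runs in phases. Let $\Lambda_r$ be the sum of the gaps when phase $r$ begins. The phase is a fresh run of Algorithm~\ref{alg:tree}, with its own clock, with the current gaps, and with $\beta=4\Lambda_r$. It ends as soon as the gaps sum to at least $2\Lambda_r$.

\begin{theorem}\label{thm:tree}
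Under \eqref{eq:hidden}, the tuned version has shortfall at most $6R_w(T,m)$. The adaptive version has shortfall $O(\sqrt{\log T})\,R_w(T,m)$, with a universal constant, for every modulus $w$ that satisfies \eqref{eq:hidden}.
\end{theorem}

The proof uses two estimates for a single run of $\tau\le T$ days. For $j<J$, let $N_j=\{s\in[\tau]:j(s)=j\}$, so that $|N_j|\le\tau/2^j$. For $s\in N_j$, let $g_s$ be the value of $\Delta_j$ at the beginning of day $s$.

\smallskip\noindent\textbf{(i) Movement earns a quadratic surplus.}
The usual guarantee of exponential weights holds with an extra nonnegative term.

\begin{lemma}\label{lem:observed}
Suppose that $\beta-\sum_j\Delta_j\ge\beta_{\min}>0$ at the beginning of each day of the run. Then
\[
\sum_{t\le\tau}\ip{\pi_t}{y_t}\ge\max_hY_{[\tau]}(h)-\beta m-\frac{\tau}{2\beta_{\min}}+\frac12\sum_{j<J}\sum_{s\in N_j}g_s\delta_s^2.
\]
\end{lemma}

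\noindent\textbf{(ii) Movement has a linear hidden cost.}
An update at scale $j<J$ stays in force for only $2^j$ days.

\begin{lemma}\label{lem:hidden}
Under \eqref{eq:hidden},
\[
\sum_{t\le\tau}\ip{\pi_t}{z_t}\ge-S\sqrt{2\tau\lceil\tau/2^J\rceil}-\sum_{j<J}w(2^j)\sum_{s\in N_j}\delta_s.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Write $R=R_w(T,m)$, and recall that $R\ge\sqrt{Tm}$.

\emph{Tuned version.} Apply both lemmas with $\tau=T$ and $\beta_{\min}=\sqrt{T/m}$. We have $\beta m\le2R$ and $T/(2\beta_{\min})\le R/2$. Since $\lceil T/2^J\rceil\le3m$, the first term in Lemma~\ref{lem:hidden} costs at most $\sqrt6R$. The remaining cost is
\[
\sum_{j<J}\sum_{s\in N_j}\Bigl(w(2^j)\delta_s-\frac{\Delta_j\delta_s^2}2\Bigr)\le\sum_{j<J}\frac T{2^j}\cdot\frac{w(2^j)^2}{2\Delta_j}\le\frac R2.
\]
The total is less than $6R$.

\emph{Adaptive version: observed gains.} Let there be $P$ phases, of lengths $\tau_r$, and let $\Lambda_{\rm end}\ge\Lambda_P$ be the final sum of the gaps. An update multiplies one gap by at most $5/4$. Hence $2\Lambda_r\le\Lambda_{r+1}\le3\Lambda_r$ for $r<P$, and $\Lambda_{\rm end}\le3\Lambda_P$.

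Lemma~\ref{lem:observed} applies to phase $r$ with $\beta_{\min}=2\Lambda_r$. Each surplus $g_s\delta_s^2/2$ equals $8m$ times that day's increase in the gap, so the surpluses total $8m(\Lambda_{\rm end}-\Lambda_1)$. The terms $\beta m$ total $4m\sum_r\Lambda_r\le8m\Lambda_{\rm end}$. The sum of the phase maxima is at least the overall maximum, and $\Lambda_1=\sqrt{T/m}$. Therefore
\begin{equation}\label{eq:obs}
\max_hY_{[T]}(h)-\sum_t\ip{\pi_t}{y_t}\le8m\Lambda_1+\frac T{4\Lambda_1}\le9\sqrt{Tm}.
\end{equation}

\emph{Adaptive version: total movement.} In phase $r$, fact (F4) of Appendix~\ref{app:tools} gives $\delta_s\le2^{j(s)}/(2\Lambda_r)$. If $\Lambda_r\ge T$, it follows that $\sum_{s\in N_j}\delta_s^2\le1/4$ for each $j$. Every gap then grows by a factor at most $e^{1/64}<2$ during the phase, so the phase is the last. Hence $\Lambda_P\le3T$, $\Lambda_{\rm end}\le9T$ and $P\le1+\log(3T)$.

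Each gap starts at $1/T$ or more, so over the whole horizon it grows by a factor at most $9T^2$. Since $\ln(1+x)\ge x/2$ on $[0,1]$, the updates at any one scale $j<J$, over all phases, satisfy
\[
\sum\delta_s^2\le64\,m\ln(3T).
\]

\emph{Adaptive version: hidden gains.} There are at most $T/2^j$ updates at scale $j$ in all, and $\sum_r\lceil\tau_r/2^J\rceil\le2m+P$. Sum Lemma~\ref{lem:hidden} over the phases and apply Cauchy--Schwarz to each of its two terms:
\[
-\sum_t\ip{\pi_t}{z_t}\le S\sqrt{2T(2m+P)}+\sum_{j<J}w(2^j)\sqrt{\frac T{2^j}\cdot64\,m\ln(3T)}=O(\sqrt{\log T})\,R.
\]
Adding \eqref{eq:obs} completes the proof.
\end{proof}

\section{Forecast-only Feedback on Arbitrary Sequences}

\subsection{Attaining the Robust-Maxmin Benchmark}

The decision-maker imputes a probability $p_t$ to each day and tests the experts' calibration against these numbers. The set of tests is
\[
H=\{(i,\sigma):\ i\in[n],\ \sigma:E^i\to\{-1,1\}\},
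\]
so we may take $m=k+\log n$.

\begin{algorithm}[h]
\caption{Imputed-State Aggregation}\label{alg:isa}
\begin{algorithmic}[1]
\STATE \textbf{Parameter:} penalty $\gamma>0$
\FOR{$t=1,\dots,T$}
\STATE Receive $\pi_t\in\Delta(H)$ from Tree Hedge, and observe $e_t$
\STATE Set $\lambda_t=\gamma\sum_{(i,\sigma)}\pi_t(i,\sigma)\,\sigma(e^i_t)$
\STATE Find a saddle point $(x_t,p_t)$ of $\max_{x\in\Delta(\mathcal A)}\min_{p\in[0,1]}\{u(x,p)-\lambda_tp\}$, and play $x_t$
\STATE Give Tree Hedge the vector $y_t(i,\sigma)=\sigma(e^i_t)(e^i_t-p_t)$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:rmm}
Let $m=k+\log n\le T/2$. On every $w$-calibrated sequence, Algorithm~\ref{alg:isa} with tuned Tree Hedge satisfies
\[
\Alg\ge\RMM_\gamma-6\gamma R_w(T,m).
\]
In particular, $\gamma=\gamma_0$ gives $\RMM-\Alg\le6\gamma_0R_w(T,m)$. With adaptive Tree Hedge these bounds hold for all $w$ at once, with $O(\sqrt{\log T})$ in place of $6$. Each day takes $O(nk)$ arithmetic operations and elementary function evaluations, plus the solution of one $|\mathcal A|\times2$ zero-sum game.
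\end{theorem}

\begin{proof}
Put $z_t(i,\sigma)=\sigma(e^i_t)(\omega_t-e^i_t)$. Maximizing over the signs gives
\[
\Bigl\|\sum_{t\in I}z_t\Bigr\|_\infty=\Cal_I(\omega)\le w(|I|),\qquad \max_h\sum_ty_t(h)=\Cal_{[T]}(p).
\]
At the saddle point, $u(x_t,p_t)=V(p_t)$ and $u(x_t,\omega_t)-\lambda_t\omega_t\ge u(x_t,p_t)-\lambda_tp_t$. Hence
\[
u(x_t,\omega_t)\ge V(p_t)+\lambda_t(\omega_t-p_t)=V(p_t)+\gamma\ip{\pi_t}{y_t+z_t}.
\]
Summing over $t$ and applying Theorem~\ref{thm:tree},
\[
\Alg\ge\sum_tV(p_t)+\gamma\,\Cal_{[T]}(p)-6\gamma R_w(T,m)\ge\RMM_\gamma-6\gamma R_w(T,m).
\]
The adaptive case is the same, and Lemma~\ref{lem:penalty}(a) gives the claim about $\RMM$.

For the running time, every distribution used has the form $\pi(i,\sigma)=Z^{-1}\exp(\sum_v\sigma(v)\Theta_{i,v})$, for a table $\Theta$ with at most $nk$ entries. The marginal of $i$ is $\pi(i)=Z^{-1}\prod_v2\cosh\Theta_{i,v}$. Given $i$, the mean of $\sigma(v)$ is $\tanh\Theta_{i,v}$. These formulas give $Z$ and $\lambda_t$, and also
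\[
\KL(\pi'\|\pi)=\ln\frac Z{Z'}+\sum_i\pi'(i)\sum_v(\Theta'_{i,v}-\Theta_{i,v})\tanh\Theta'_{i,v}.
\]
The block sums that update $\Theta$ are differences of stored running sums.
\end{proof}

\begin{remark}
As in \citet{GLM26}, the penalty $\gamma_0$ involves a Hoffman constant and may be very large. Lemma~\ref{lem:penalty}(b) avoids it. Against the max-min value with calibration tolerance $\eta$ defined there, the regret is at most $(12U/\eta)R_w(T,k+\log n)$. This depends on the number of experts only through $\log n$.
\end{remark}

\subsection{Attaining the Optimal-in-Hindsight Benchmark}

For the best expert, the bound does not depend on the alphabets.

\begin{theorem}\label{thm:oih}
Let $1\le\log n\le T/2$. There is an algorithm with $\OIH-\Alg\le18\,U R_w(T,\log n)$ on every $w$-calibrated sequence. Without knowledge of $w$, the bound holds with $O(\sqrt{\log T})$ in place of $18$.
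\end{theorem}

\begin{proof}
Fix best responses $a(v)\in\arg\max_au(a,v)$. Run Tree Hedge with $H=[n]$ and $m=\log n$, and play $a(e^i_t)$ with probability $\pi_t(i)$. Use
\[
y_t(i)=\frac{V(e^i_t)}{2U},\qquad z_t(i)=\frac{u(a(e^i_t),\omega_t)-V(e^i_t)}{2U}.
\]
For any $f:E^i\to\mathcal A$, the difference $u(f(v),\omega)-u(f(v),v)$ is $\omega-v$ times a number in $[-2U,2U]$ that depends only on $v$. Taking $f=a$ proves \eqref{eq:hidden}. Taking $f$ arbitrary gives
\[
\OIH\le\max_i\sum_tV(e^i_t)+2U\,\Cal_{[T]}(\omega).
\]
Splitting $[T]$ into at most $3m$ intervals of length at most $2^J$ shows that $\Cal_{[T]}(\omega)\le3m\,S2^{J/2}\le3R_w(T,m)$. Since $\Alg=2U\sum_t\ip{\pi_t}{y_t+z_t}$, Theorem~\ref{thm:tree} finishes the proof.
\end{proof}

\subsection{Bayesian Experts in Nonstationary Environments}

\begin{corollary}\label{cor:bayes}
Suppose that $e^i_t=\Pr(\omega_t=1\mid\mathcal G^i_t)\in E^i$, where $(\mathcal G^i_t)_t$ is a filtration and $\omega_1,\dots,\omega_{t-1}$ are $\mathcal G^i_t$-measurable. The joint law is otherwise arbitrary. Let $m=k+\log n\le T/2$, and tune Algorithm~\ref{alg:isa} to $w(L)=\min\{L,\sqrt{L(m+3\ln T)}\}$. Then, with probability at least $1-1/T$,
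\[
\RMM_\gamma-\Alg=O\bigl(\gamma\sqrt{Tm(m+\log T)}\,\log T\bigr).
\]
\end{corollary}

\begin{proof}
For each test $(i,\sigma)$, the terms $\sigma(e^i_t)(\omega_t-e^i_t)$ are martingale differences in expert $i$'s filtration, with conditional range of length one. By the Azuma--Hoeffding inequality, their sum over an interval of length $L$ exceeds $\sqrt{L(m+3\ln T)}$ with probability at most $e^{-m}T^{-3}$. There are at most $e^m$ tests and $T^2$ intervals. So the sequence is $w$-calibrated with probability at least $1-1/T$. Apply Theorem~\ref{thm:rmm}, noting that $S\le(J+1)\sqrt{m+3\ln T}$.
\end{proof}

The filtrations may differ, so one expert's errors can be predictable from the past reports of the others. The hidden gains $\ip{\pi_t}{z_t}$ therefore need not be martingale differences. This is why a pathwise guarantee is useful even for Bayesian experts.

\section{Matching Lower Bounds}

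Throughout this section $\mathcal A=\{0,1\}$, $u(a,\omega)=\mathbf 1\{a=\omega\}$, and every alphabet is $\{0,\frac13,\frac23,1\}$. All sequences are exact at the horizon, so each lower bound on $\OIH-\Alg$ also holds for $\RMM-\Alg$.

\subsection{A Six-Day Round}

A \emph{round} is specified by a hidden bit $\theta$, an announced bit $\hat\theta$, and a label, \emph{high} or \emph{low}, for each expert.

\begin{center}
\begin{tabular}{lccl}
\hline
Days & High experts & Low experts & States\\
\hline
1--3 & $2/3$ & $1/3$ & $1+\theta$ ones, in uniformly random positions\\
4--6, if $\hat\theta=0$ & $2/3$ & $1$ & $1,1,1$\\
4--6, if $\hat\theta=1$ & $0$ & $1/3$ & $0,0,0$\\
\hline
\end{tabular}
\end{center}

We concatenate rounds, with labels fixed in advance and independent random positions. On any days left over, all experts report $1$ and the state is $1$. Such days add no calibration error and cannot reduce regret. Three properties follow from the table.

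\begin{enumerate}
\item[(P1)] Reports $0$ and $1$ are always correct. For each expert, the sum of $\omega_t-e^i_t$ over the round's days with its other report is $\theta-\hat\theta$.
\item[(P2)] Guessing $1$ exactly when the report exceeds $1/2$ earns $\frac92+(\theta-\frac12)$ with a high expert and $\frac92-(\theta-\frac12)$ with a low expert.
\item[(P3)] Let $\psi\in[-1,1]$ be the average of $2x_t(1)-1$ over days 1--3. It is a function of the announced bits of earlier rounds. Averaged over the random positions, the algorithm earns at most $\frac92+\psi(\theta-\frac12)$.
\end{enumerate}

For (P3), a day's payoff is $\frac12+(2x_t(1)-1)(\omega_t-\frac12)$, and on days 1--3 the mean of $\omega_t-\frac12$ given the bits is $(\theta-\frac12)/3$. Days 4--6 pay at most $3$.

\subsection{Optimality for Every Modulus}

\begin{theorem}\label{thm:lower}
There are universal constants $c,c'>0$ with the following property. Let $w$ be a modulus with $w(32)=32$, let $n\ge2$, and let $T\ge c'\log n$. For every algorithm there is a $w$-calibrated sequence, exact at the horizon, on which
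\[
\RMM-\Alg\ \ge\ \OIH-\Alg\ \ge\ c\,R_w(T,\log n).
\]
\end{theorem}

The condition $w(32)=32$ leaves room for rounding states to $\{0,1\}$. Any modulus $w$ is within a factor $32$ of the modulus $\min\{L,32w(L)\}$, which satisfies it.

The proof needs hidden bits that are unpredictable from earlier announcements, stay close to the announced bits on every interval, and still have a widely fluctuating sum.

\begin{lemma}\label{lem:bits}
Let $K\ge0$ be an integer, $M=2^{K+2}$, and $S_K=\sum_{j=0}^Kw(2^j)2^{-j/2}$. There are random bits $(\theta_b,\hat\theta_b)_{b\le M+1}$ such that:
\begin{enumerate}
\item[(a)] always, $\sum_b\theta_b=\sum_b\hat\theta_b$, and $|\sum_{b\in B}(\theta_b-\hat\theta_b)|\le w(|B|)/4+3$ for every interval $B$;
\item[(b)] $\E[\theta_b\mid\hat\theta_1,\dots,\hat\theta_{b-1}]=1/2$ for every $b\le M$;
\item[(c)] $\E|\sum_b(\theta_b-\frac12)|\ge c_1\sqrt M\,S_K-\frac32$, where $c_1=1/6912$.
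\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m=\log n$ and $m_0=\lfloor m\rfloor\ge m/2$. Let $M=2^{K+2}$ be the largest power of two with $12Mm_0\le T$. Then $M>T/(24m_0)\ge c'/24$. Use $m_0$ segments of $M+1$ rounds, each driven by an independent copy of the bits in Lemma~\ref{lem:bits}. An expert's label is constant within a segment. Assign the labels so that all $2^{m_0}$ patterns across segments occur.

\emph{Calibration.} By (P1) and (a), a complete segment contributes zero error to every report. So the sequence is exact at the horizon. If $|I|\le32$, then $\Cal_I(\omega)\le|I|=w(|I|)$. Now let $|I|>32$, so that $w(|I|)\ge32$. Apart from complete segments and leftover days, $I$ consists of at most ten days from incomplete rounds and at most two intervals of whole rounds, each inside one segment. Hence
\[
\Cal_I(\omega)\le10+2\bigl(w(|I|)/4+3\bigr)\le w(|I|).
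\]

\emph{Regret.} Some expert has the better label in every segment. By (P2), that expert earns $\frac92(M+1)+|\sum_b(\theta_b-\frac12)|$ in each. By (P3), (b) and the independence of segments, the algorithm earns at most $\frac92(M+1)+\frac12$ per segment in expectation. For large $c'$, part (c) and $S_K\ge1$ give
\[
\E[\OIH-\Alg]\ge m_0\bigl(c_1\sqrt M\,S_K-2\bigr)\ge\frac{c_1}2\,m_0\sqrt M\,S_K\ge\frac{c_1}{2\sqrt{48}}\sqrt{Tm}\,S_K.
\]
Finally, $2^J\le T/m_0<24M$ implies $J\le K+6$. Concavity gives $w(2^{K+i})\le2^iw(2^K)$, so
\[
S\le\Bigl(1+\sum_{i=1}^62^{i/2}\Bigr)S_K\le25S_K.
\]
Some sequence in the support has at least the expected regret.
\end{proof}

Theorems~\ref{thm:oih} and~\ref{thm:lower} identify the minimax regret against $\OIH$ as $\Theta(R_w(T,\log n))$. For any fixed $n\ge2$, the two-expert lower bound applies by duplicating experts. Since $R_w(T,m)\le\sqrt m\,R_w(T,1)$, Theorem~\ref{thm:rmm} then identifies the minimax regret against $\RMM$ as $\Theta(R_w(T,1))$, with constants independent of $T$ and $w$.

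\subsection{The Cost of Not Knowing the Modulus}

\begin{theorem}\label{thm:adapt}
Let $n=2$, let $q\ge2$ be even, and let $T\ge192q$. For every algorithm there is a sequence, exact at the horizon, for which one of the following holds:
\begin{enumerate}
\item[(a)] $\Cal_I(\omega)\le10$ for all intervals $I$, and $\OIH-\Alg\ge T/(120\,q\,8^q)$;
\item[(b)] $\Cal_I(\omega)\le T/q$ for all intervals $I$, and $\OIH-\Alg\ge T/96$.
\end{enumerate}
Consequently, every algorithm has regret $\Omega(\sqrt{\log T})\,R_w(T,1)$ on some $w$-calibrated sequence, for some modulus $w$.
\end{theorem}

\begin{proof}
Make one expert high and the other low. Use $q$ periods of $\ell=\lfloor T/(6q)\rfloor$ rounds each. Then $\ell\ge32$ and $\ell\ge T/(12q)$. By (P2) and (P3), for any law of the bits,
\begin{equation}\label{eq:bet}
\E[\OIH-\Alg]\ge\E\Bigl|\sum_b(\theta_b-\tfrac12)\Bigr|-\E\sum_b\psi_b(\theta_b-\tfrac12).
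\end{equation}
Let $\mu_i=8^{i-q}/16$. In \emph{scenario} $r\in[q]$, the announced bits are independent. They have mean $\frac12+(-1)^i\mu_i$ in each period $i\le r$ and mean $\frac12$ afterwards. Let $a_r$ be $(-1)^r$ times the average of $\E\psi_b$ over period $r$. This number is the same in scenarios $r$ and $q$.

\emph{Case 1: $a_r\le1/2$ for some $r$.} Use scenario $r$ with $\theta=\hat\theta$. Only incomplete rounds contribute calibration error, so $\Cal_I(\omega)\le10$. Each $\theta_b$ is independent of $\psi_b$, and $\sum_{i<r}\mu_i\le\mu_r/7$. Thus the right side of \eqref{eq:bet} is at least
\[
\ell\mu_r\bigl(1-\tfrac17\bigr)-\ell\mu_r\bigl(a_r+\tfrac17\bigr)\ge\frac{\ell\mu_1}5\ge\frac T{120\,q\,8^q}.
\]

\emph{Case 2: $a_r>1/2$ for all $r$.} Draw $\hat\theta$ from scenario $q$. Pair the periods as $(1,2),(3,4),\dots$. Within each pair, obtain $\theta$ by sorting $\hat\theta$ with the ones first. The totals agree, and all partial sums of $\theta-\hat\theta$ lie in $[0,2\ell]$. So the sequence is exact at the horizon and $\Cal_I(\omega)\le2\ell+10\le T/q$.

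Let $\theta^*$ equal $1$ in odd periods and $0$ in even periods. Then
\[
\E\sum_b\psi_b(\theta^*_b-\tfrac12)=-\frac\ell2\sum_ra_r\le-\frac{q\ell}4.
\]
Within a pair, $\theta$ and $\theta^*$ differ in $|\sum_{b\in\text{pair}}\hat\theta_b-\ell|$ places. Bounding the bias and the standard deviation separately, the mean of this number is at most $\ell/16+\sqrt{\ell/2}\le\ell/4$. There are $q/2$ pairs, so the right side of \eqref{eq:bet} is at least $q\ell/4-q\ell/8\ge T/96$.

In either case, some sequence in the support attains the bound. For the last claim, let $T$ be large and let $q$ be the largest even integer at most $(\log T)/9$. In (a), take $w(L)=\min\{L,32\}$. Then $R_w(T,1)=O(\sqrt T)$, while the regret is $\Omega(T^{2/3}/\log T)$. In (b), take $w(L)=\min\{L,T/q\}$. Then $R_w(T,1)=O(T/\sqrt{\log T})$, while the regret is $\Omega(T)$.
\end{proof}

\section{Conclusion and Future Work}

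Calibrated forecasts can be aggregated with no outcomes and no stochastic model. The attainable regret is governed by how quickly the experts correct their errors. We found its order for every concave modulus, together with the exact order of the extra factor paid when the modulus is unknown.

Our bounds for the robust-maxmin benchmark are tight in $T$ and $w$, but we have not determined their best dependence on the alphabets. It would also be useful to know how the rate improves when the decision-maker may inspect a few outcomes, and whether the benchmark can be attained at this rate on all subintervals at once.

\appendix

\section{Hoffman's Lemma and Facts on Exponential Weights}\label{app:tools}

We use the lemma of \citet{Hoffman52} in this form. For each matrix $A$ there is a constant $\kappa(A)$ such that, whenever $\{q:Aq\le h\}$ is nonempty, every vector $q$ is within $\ell_1$-distance $\kappa(A)\|(Aq-h)_+\|_1$ of that set.

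For $\pi\in\Delta(H)$ of full support, $Y\in\mathbb R^H$ and $\beta>0$, let
\[
F_\beta(\pi,Y)=\beta\ln\sum_h\pi(h)e^{Y(h)/\beta}=\max_{\nu\in\Delta(H)}\bigl\{\ip\nu Y-\beta\,\KL(\nu\|\pi)\bigr\}.
\]
The maximum is attained at $\pi'\propto\pi e^{Y/\beta}$. The following facts are standard.

\begin{enumerate}
\item[(F1)] If $0<\tilde\beta\le\beta$, then $F_{\tilde\beta}(\pi,Y)\ge F_\beta(\pi,Y)+(\beta-\tilde\beta)\KL(\pi'\|\pi)$. To see this, take $\nu=\pi'$ in the formula for $F_{\tilde\beta}$.
\item[(F2)] $F_\beta(\pi,Y)+F_\beta(\pi',Y')=F_\beta(\pi,Y+Y')$, by the definition.
\item[(F3)] $F_\beta(\pi,Y)\le\ip\pi Y+\|Y\|_\infty^2/(2\beta)$.
\item[(F4)] $\KL(\pi'\|\pi)\le\|Y\|_\infty^2/(2\beta^2)$.
\end{enumerate}

For the last two, let $\phi(a)=\ln\sum_h\pi(h)e^{aY(h)/\beta}$. Its second derivative is a variance and is at most $\|Y\|_\infty^2/\beta^2$. Taylor's formula gives (F3). The identity $\KL(\pi'\|\pi)=\phi'(1)-\phi(1)=\int_0^1a\phi''(a)\,da$ gives (F4).

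\section{Missing Proofs}\label{app:proofs}

\subsection{Proof for Section 2}

\begin{proof}[Proof of Lemma~\ref{lem:penalty}]
(a) Let $N(e)$ be the number of days with profile $e$. In the variables $N(e)\rho(e)$, the constraints \eqref{eq:feasible} and $0\le\rho\le1$ form a linear system. Its matrix $A$ depends only on the alphabets; $N$ and $\varepsilon$ enter only the right-hand side.

Fix $p\in[0,1]^T$ and put $q(e)=\sum_{t:e_t=e}p_t$. Then $0\le q\le N$, and the total violation of the other constraints is at most $n\,\Cal_{[T]}(p)$. Hoffman's lemma gives a feasible $\bar q$ with $\|q-\bar q\|_1\le\kappa(A)\,n\,\Cal_{[T]}(p)$. With sums over profiles having $N(e)>0$,
\begin{align*}
\RMM\le\sum_eN(e)V\Bigl(\frac{\bar q(e)}{N(e)}\Bigr)
&\le\sum_eN(e)V\Bigl(\frac{q(e)}{N(e)}\Bigr)+2U\|q-\bar q\|_1\\
&\le\sum_tV(p_t)+2Un\kappa(A)\,\Cal_{[T]}(p).
\end{align*}
The three steps use feasibility of $\bar q$, the Lipschitz bound, and convexity. Take $\gamma_0=2Un\kappa(A)$ and minimize over $p$.

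(b) The constraint set contains $\omega$, so the max-min value is at most $UT$. If $\Cal_{[T]}(p)\le\eta T$, that value is also at most $\sum_tV(p_t)$. For any other $p$, the penalized objective is at least $-UT+2UT=UT$.
\end{proof}

\subsection{Proofs for Section 3}

\begin{proof}[Proof of Lemma~\ref{lem:observed}]
For the analysis, cancel any change of gap at the end of day $\tau$. Then append days with $y_t=0$ and with no changes of gaps, until the length is a multiple of $2^J$. This alters no quantity in the statement. Define $g_s$ and $K_s$ on the appended days in the same way as before.

A dyadic block of scale $j\le J$ is $D=(a,a+2^j]$, where $2^j$ divides $a$. Let
\[
\beta(D)=\beta-\sum_{j\le i<J}\Delta_i,
\]
with the gaps evaluated at the beginning of day $a+1$. Then $\beta(D)\ge\beta_{\min}$. We prove by induction on the scale that
\begin{equation}\label{eq:block}
\sum_{t\in D}\ip{\pi_t}{y_t}\ge F_{\beta(D)}(\pi^{(a)},Y_D)-\frac{|D\cap[\tau]|}{2\beta_{\min}}+\sum_{a<s<a+2^j}g_sK_s.
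\end{equation}
At scale $0$ this is (F3).

Let $D$ have scale $j+1$, halves $D_1$ and $D_2$, and midpoint $s=a+2^j$. Then $j(s)=j$ and $s^-=a$. Days $a+1,\dots,s-1$ change only gaps of index below $j$, and day $s$ changes only $\Delta_j$. Hence
\[
\beta_s=\beta(D),\qquad\beta(D_1)=\beta(D)-g_s,\qquad\beta(D_2)\le\beta(D).
\]
In particular $\pi^{(s)}\propto\pi^{(a)}e^{Y_{D_1}/\beta(D)}$. Applying (F1) to each half and then (F2),
\begin{align*}
F_{\beta(D_1)}(\pi^{(a)},Y_{D_1})+F_{\beta(D_2)}(\pi^{(s)},Y_{D_2})
&\ge F_{\beta(D)}(\pi^{(a)},Y_{D_1})+g_sK_s+F_{\beta(D)}(\pi^{(s)},Y_{D_2})\\
&=F_{\beta(D)}(\pi^{(a)},Y_D)+g_sK_s.
\end{align*}
Adding \eqref{eq:block} for the two halves therefore proves it for $D$.

Now sum \eqref{eq:block} over the blocks of scale $J$. These have $\beta(D)=\beta$, and the updates between them use $\beta_s=\beta$. By (F2), their $F$-terms add up to
\[
F_\beta(\pi^{(0)},Y_{[\tau]})\ge\max_hY_{[\tau]}(h)-\beta\ln|H|.
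\]
Discard the nonnegative terms with $s>\tau$, and use $K_s\ge\delta_s^2/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hidden}]
Let $a(t)$ be the largest multiple of $2^J$ that is at most $t-1$. Starting from $t-1$, the map $s\mapsto s^-$ deletes the lowest nonzero binary digit at each step until it reaches $a(t)$. Before that, it visits exactly those $s\ge1$ with $j(s)<J$ and $s<t\le s+2^{j(s)}$. Thus
\[
\pi_t=\pi^{(a(t))}+\sum_{s:\ j(s)<J,\ s<t\le s+2^{j(s)}}\bigl(\pi^{(s)}-\pi^{(s^-)}\bigr).
\]
Take the inner product with $z_t$ and sum over $t\le\tau$.

The increment indexed by $s$ multiplies the sum of $z_t$ over an interval of length at most $2^{j(s)}$. By Pinsker's inequality its $\ell_1$-norm is at most $\delta_s$. So it contributes at least $-w(2^{j(s)})\delta_s$.

The term $\pi^{(a(t))}$ is constant on each of $\lceil\tau/2^J\rceil$ intervals, whose lengths are at most $2^J$ and sum to $\tau$. An interval of length $\ell$ contributes at least $-w(\ell)$. With $i=\lceil\log\ell\rceil\le J$, we have $w(\ell)\le w(2^i)\le S2^{i/2}\le S\sqrt{2\ell}$. Summing by Cauchy--Schwarz gives the first term of the lemma.
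\end{proof}

\subsection{Proof for Section 5}

\begin{proof}[Proof of Lemma~\ref{lem:bits}]
\emph{Step 1: splitting the modulus into scales.}
Let $d_0=1$ and $d_j=(w(2^j)-w(2^{j-1}))/2^{j-1}$ for $1\le j\le K$. Set $d_{K+1}=0$ and $\alpha_j=d_j-d_{j+1}$ for $0\le j\le K$. By concavity and monotonicity, $\alpha_j\ge0$, and $\sum_j\alpha_j=1$.

The function $L\mapsto\sum_j\alpha_j\min\{L,2^j\}$ interpolates $w$ linearly at $0,1,2,4,\dots,2^K$ and is constant afterwards. Hence
\begin{equation}\label{eq:below}
\sum_j\alpha_j\min\{L,2^j\}\le w(L)\qquad\text{for all }L\ge0,
\end{equation}
with equality at $L=2^i$ for $0\le i\le K$. It follows that
\begin{equation}\label{eq:scales}
S_K=\sum_j\alpha_j2^{j/2}\sum_{i=0}^K2^{-|i-j|/2}\le6\sum_j\alpha_j2^{j/2}.
\end{equation}

\emph{Step 2: delayed copies at all scales.}
Let $\xi_1,\dots,\xi_M$ be independent uniform signs. For $0\le j\le K$ and $2\le r\le M/2^j-1$, put
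\[
c_{j,r}=\operatorname{sign}\Bigl(\sum_{(r-1)2^j<b\le r2^j}\xi_b\Bigr),
\]
where $\operatorname{sign}(0)=0$. For all other integers $r$, put $c_{j,r}=0$. For $b\in[M]$, define
\[
f_b=\frac1{16}\sum_j\alpha_j\,c_{j,\lceil b/2^j\rceil+1},\qquad
\hat f_b=\frac1{16}\sum_j\alpha_j\,c_{j,\lceil b/2^j\rceil-1}.
\]
Both lie in $[-\frac1{16},\frac1{16}]$. The variable $f_b$ has mean zero and depends only on signs $\xi_{b'}$ with $b'>b$. The variable $\hat f_b$ depends only on those with $b'<b$. The two sequences have the same total $G/16$, where
\[
G=\sum_j\alpha_j2^j\sum_rc_{j,r}.
\]
At scale $j$, the sums of $f$ and $\hat f$ over an interval $B$ read the same bounded sequence through two windows offset by $2^{j+1}$. The symmetric difference of these windows has at most $4\min\{|B|,2^j\}$ elements. By \eqref{eq:below},
\begin{equation}\label{eq:windows}
\Bigl|\sum_{b\in B}(f_b-\hat f_b)\Bigr|\le w(|B|)/4.
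\end{equation}

\emph{Step 3: the scales add.}
H\"older's inequality gives $\E|X|\ge\|X\|_2^3/\|X\|_4^2$. A sum of $L$ independent symmetric variables bounded by one has fourth moment at most $3L^2$. In particular, a sum of $L$ uniform signs has mean absolute value at least $\sqrt{L/3}$.

Let $W=\sum_b\xi_b$ and $\chi=\sqrt M\sum_j\alpha_j2^{j/2}$. For $2\le r\le M/2^j-1$, the preceding bound gives $\E[c_{j,r}W]\ge\sqrt{2^j/3}$. There are at least $M/2^{j+1}$ such $r$, because $M/2^j\ge4$. Therefore $\E[GW]\ge\sqrt M\,\chi/\sqrt{12}$, and Cauchy--Schwarz gives $\|G\|_2\ge\chi/\sqrt{12}$.

For fixed $j$, the $c_{j,r}$ are independent and symmetric. Minkowski's inequality over $j$ gives $\|G\|_4\le3^{1/4}\chi$. Combining these bounds with \eqref{eq:scales},
\begin{equation}\label{eq:G}
\E|G|\ge\frac\chi{72}\ge\frac{\sqrt M\,S_K}{432}.
\end{equation}

\emph{Step 4: rounding.}
Let $X_b=\sum_{b'\le b}(\frac12+f_{b'})$, and define $\hat X_b$ from $\hat f$ in the same way. Then $X_0=\hat X_0=0$ and $X_M=\hat X_M$. Let $\zeta$ be uniform on $[0,1)$ and independent of $\xi$. For $b\le M$, set
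\[
\theta_b=\lfloor X_b+\zeta\rfloor-\lfloor X_{b-1}+\zeta\rfloor,\qquad
\hat\theta_b=\lfloor\hat X_b\rfloor-\lfloor\hat X_{b-1}\rfloor.
\]
Set $\theta_{M+1}=0$ and $\hat\theta_{M+1}=\lfloor X_M+\zeta\rfloor-\lfloor X_M\rfloor$. All these numbers are bits, and the two totals agree.

On any interval, each of the two roundings changes the sum by less than one, and index $M+1$ contributes at most one. With \eqref{eq:windows}, this proves (a).

For $b\le M$ we have $\E[\theta_b\mid\xi]=\frac12+f_b$. The bits $\hat\theta_1,\dots,\hat\theta_{b-1}$ are functions of $\xi_1,\dots,\xi_{b-1}$. The variable $f_b$ is independent of these signs and has mean zero. This proves (b).

Finally, $\sum_{b\le M+1}(\theta_b-\frac12)$ is within $\frac32$ of $G/16$. So \eqref{eq:G} proves (c).
\end{proof}

\end{document}
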